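\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\RD}{RD}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSp}{PSp}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On Hilbert's Resolvent Problem and Rationally Connected Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\RD(n)$ be the resolvent degree of the general equation of degree $n$.
Reichstein and Scavia ask whether $\RD(n)\le n-k-1$ whenever $k(k+1)/2<n$. We prove
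this in the first two open cases, $k=5$ and $k=6$, and hence for all $n\le 28$. For
larger $k$ the question remains open, but we show that
$\RD(n)\le n-2-\lfloor\sqrt{n-1}\rfloor$. Together these results lower the best known
threshold for $\RD(n)\le n-r$ for every $r\ge 6$. The method resembles Chebotarev's, with a
rationally connected variety in place of the homogeneous space of a continuous group.
It also shows that a finite group acting faithfully on a rationally connected threefold
has resolvent degree at most $3$.
\end{abstract}

\maketitle

Chebotarev \cite{Ch32} approached Klein's resolvent problem by embedding the Galois
group of an equation in a continuous group acting on a space of small dimension $s$.
From the roots he built a point of this space on which the Galois group acts through
the embedding, and from the point a resolvent with $s$ parameters. For the general
equation of large degree $n$ this leads only to $s=n-3$. Here we apply a similar
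construction to a wider class of spaces and to Hilbert's problem, in which auxiliary
equations are allowed.

All fields contain $\C$, and transcendence degrees are taken over $\C$. A \emph{tower of
level $d$} is a chain of fields $K_0\subset K_1\subset\dots\subset K_l$ in which $K_i$
arises by adjoining a root of a polynomial over $K_{i-1}$ whose coefficients generate a
field of transcendence degree at most $d$. The \emph{resolvent degree} $\RD(G)$ of a
finite group is the least $d\ge1$ such that every Galois extension $L/K_0$ with group
contained in $G$ lies in such a tower (\cite{Br}, \cite{FW}, \cite{Re}). One writes
$\RD(n)=\RD(S_n)$. We are concerned with two problems, of which the first is a special
case of the second.\\

\noindent
I. \textbf{The problem of Reichstein and Scavia} \cite{RS}. The equations
\[
x_1^j+x_2^j+\dots+x_n^j=0\qquad (j=1,2,\dots,k)
\]
define a variety $X_{n,k}\subset\PP^{n-1}$ of dimension $n-k-1$, which is a Fano variety
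when $k(k+1)/2<n$. Let $k\ge3$. Does this inequality imply that $\RD(n)\le n-k-1$?

The answer is classical for $k=3$. For $k=4$ it is contained in the bound
$\RD(n)\le n-5$ for $n\ge9$, due to Hilbert \cite{Hi} and Wiman \cite{Wi} and proved in
full by Segre \cite{Se} and Dixmier \cite{Di}. For general $r$, the thresholds beyond
which $\RD(n)\le n-r$ was known to hold grew factorially in the work of Brauer
\cite{Br}, Wolfson \cite{Wo} and Sutherland \cite{Su}; see also \cite{GG}. Reichstein and
Scavia \cite{RS} have just brought them down to $(r-2)^2+2$. This leaves Problem I open
for $k=5$, $n=16,17$, for $k=6$, $22\le n\le 26$, and in a growing range of degrees for
each larger $k$.\\

\noindent
II. \textbf{The problem of enveloping varieties.} Suppose that a finite group $G$ acts
faithfully on a rationally connected variety of dimension $s$. Is $\RD(G)\le s$?\\

We solve Problem I for $k=5$ and $k=6$, and Problem II for $s=3$. For every $s$ we solve
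Problem II for those equations which depend on $s+1$ parameters. We do not solve
Problem I for $k\ge7$. There we lower the threshold of \cite{RS} by one, which does not
change its order of growth. The following table gives the degree from which on
$\RD(n)\le n-r$.
\[
\begin{array}{l|cccccc}
r & 6 & 7 & 8 & 9 & 10 & r\ge 8\\ \hline
\text{Reichstein--Scavia} & 18 & 27 & 38 & 51 & 66 & (r-2)^2+2\\
\text{this article} & 16 & 22 & 37 & 50 & 65 & (r-2)^2+1\\
\text{asked for in Problem I} & 16 & 22 & 29 & 37 & 46 & \binom r2+1
\end{array}
\]
Three devices are taken from \cite{RS}: the choice of an unsolved equation of least
degree, the count of the power sums on which a Tschirnhaus transformation of low degree
depends, and the passage to the function field of a curve. What we add is indicated
where it occurs.

\tableofcontents

\section{The theory of closed fields and twisted varieties}

For a field $K$ we fix an algebraic closure $\bar K$ and put $\Gamma_K=\Gal(\bar K/K)$.
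If $F\subset K$, then $\bar F$ denotes the algebraic closure of $F$ inside $\bar K$.
Homomorphisms from $\Gamma_K$ to finite groups are assumed continuous. The material of
this section is known (compare \cite{Re}, \cite{DR}, \cite{GSW}); we prove it in the form
in which it will be used.

Let $d\ge1$. We call $K$ \emph{$d$-closed} if every nonconstant polynomial over $K$ whose
coefficients generate a field of transcendence degree at most $d$ splits over $K$.
Equivalently, $\bar F\subset K$ for every subfield $F\subset K$ with $\trdeg F\le d$.
Over such a field all polynomials of degree at most $d$ split, and so do the binomials
$t^l-a$. Hence $K$ has no nontrivial cyclic extension, and polynomials of degree at most
$4$ split.

\begin{theorem}\label{criterion}
If every homomorphism $\Gamma_K\to G$ is trivial for every $d$-closed field $K$, then
$\RD(G)\le d$. In particular, $\RD(n)\le d$ if no $d$-closed field has an extension of
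degree $2,3,\dots,n$.
\end{theorem}

\begin{proof}
Let $L/K_0$ be Galois with group contained in $G$, and let $K\subset\bar K_0$ be the
union of all towers of level $d$ over $K_0$. Two towers can be placed one on top of the
other. So $K$ is a field, each finite subset of $K$ lies in a single tower, and $K$ is
$d$-closed. The restriction $\Gamma_K\to\Gal(L/K_0)$ is trivial by hypothesis. Thus
$L\subset K$, and $L$ lies in a tower. For the last assertion, note that each orbit of a
homomorphism $\Gamma_K\to S_n$ on $\{1,\dots,n\}$ defines an extension of $K$ whose
degree is the length of the orbit.
\end{proof}

\begin{theorem}\label{forms}
Suppose that all polynomials of degree at most $e$ split over $K$. Then $l$ forms over
$K$ of positive degrees $e_1,\dots,e_l$, in more than $l$ variables, have a nontrivial
common zero over $K$ provided that $e_1\cdots e_l\le e$.
\end{theorem}

\begin{proof}
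The common zeros form a nonempty projective set over $\bar K$. By B\'ezout's inequality
\cite[Example 8.3.1]{Fu}, the degrees of its irreducible components have sum at most $e$.
The union of the components of largest dimension is stable under $\Gamma_K$. As $K$ is
infinite, some linear subspace defined over $K$ cuts it in a nonempty set of at most $e$
points. This set is stable under $\Gamma_K$. Each of its points is therefore defined over
an extension of degree at most $e$, that is, over $K$.
\end{proof}

Let $G$ be finite and let $\rho\colon\Gamma_K\to G$ be a homomorphism. We say that $\rho$
\emph{depends on $s$ parameters} if it is trivial on $\Gal(\bar K/K\bar F)$ for some
subfield $F\subset K$ with $\trdeg F\le s$. This holds, for instance, for the action on
the roots of a separable polynomial with coefficients in $F$. If $K$ is $d$-closed and
$\rho$ depends on $d$ parameters, then $K\bar F=K$ and $\rho$ is trivial.

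Let $G$ act on a quasi-projective complex variety $X$, not necessarily irreducible. The
actions of $G$ and $\Gamma_K$ on $X(\bar K)$ commute. A \emph{$\rho$-point} of $X$ is a
point $x\in X(\bar K)$ such that
\begin{equation}\label{rho}
\gamma(x)=\rho(\gamma)^{-1}x\qquad\text{for all }\gamma\in\Gamma_K .
\end{equation}
By Galois descent these are the $K$-points of a $K$-variety $X_\rho$, the \emph{twist}
of $X$, which becomes isomorphic to $X$ over $\bar K$. For a linear representation $V$,
the twist $V_\rho$ is a vector space over $K$ of the same dimension, and every
$G$-invariant form on $V$ gives a form over $K$ on $V_\rho$.

The next statement parallels Chebotarev's passage from a point to a resolvent.

\begin{theorem}\label{twist}
If $X$ has a $\rho$-point whose stabilizer in $G$ is trivial, then $\rho$ depends on
$\dim X$ parameters. If $\rho$ is surjective, then the stabilizer of any $\rho$-point is
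normal in $G$.
\end{theorem}

\begin{proof}
By \eqref{rho}, the image in $X/G$ of a $\rho$-point $x$ is defined over $K$. Its
coordinates in an affine chart generate a subfield $F\subset K$ with $\trdeg F\le\dim X$.
Since $X\to X/G$ is finite, $x\in X(\bar F)$. If $\gamma$ is the identity on $\bar F$,
then $\rho(\gamma)$ fixes $x$, by \eqref{rho} again. This proves the first assertion. For
the second, $x$ and $\gamma(x)$ have the same stabilizer because the two actions commute.
Hence $\rho(\gamma)$ normalizes that stabilizer.
\end{proof}

\section{Finite groups and rationally connected varieties}

In analogy with Chebotarev's enveloping groups, we call a smooth projective rationally
connected complex variety with a faithful action of $G$ an \emph{enveloping variety} of
$G$. By equivariant resolution of singularities, a finite group of birational
transformations of a rationally connected variety has an enveloping variety of the same
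dimension.

\begin{theorem}\label{subquotient}
If $G$ has an enveloping variety of dimension $s$, so does every quotient of a subgroup
of $G$.
\end{theorem}

\begin{proof}
Let $X$ be such a variety and let $N$ be normal in a subgroup $H\subset G$. By Galois
theory $H/N$ acts faithfully on $X/N$. An equivariant resolution of $X/N$ is dominated by
$X$, and so is rationally connected.
\end{proof}

A twist of an enveloping variety need not have rational points, and there is no
continuous group with which to look for them. We use instead the following theorem. The
existence of one point is due to Graber, Harris and Starr \cite[Theorem 1.1]{GHS}. That
density follows from it is due to Koll\'ar, Miyaoka and Mori; see
\cite[Theorem IV.6.10]{Ko}.

\begin{theorem}\label{ghs}
Let $F$ be the function field of a curve over an algebraically closed field of
characteristic zero. The $F$-points of a smooth projective geometrically rationally
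connected $F$-variety are Zariski dense.
\end{theorem}

We can now prove the main theorem, which allows the last parameter to be removed.

\begin{theorem}\label{main}
Let $K$ be $d$-closed, and let $G$ have an enveloping variety $X$ of dimension at most
$d$. Then every homomorphism $\rho\colon\Gamma_K\to G$ which depends on $d+1$ parameters
is trivial.
\end{theorem}

\begin{proof}
Let $F\subset K$ be a subfield with $\trdeg F\le d+1$ such that $\rho$ is trivial on
$\Gal(\bar K/K\bar F)$. We may suppose that $\trdeg F=d+1$, since otherwise $\rho$ is
trivial, and we may replace $F$ by $\bar F\cap K$. The restriction
$\Gamma_K\to\Gamma_F$ is then surjective with kernel $\Gal(\bar K/K\bar F)$. So $\rho$
comes from a homomorphism $\rho_F\colon\Gamma_F\to G$.

Choose a transcendence basis $t_0,t_1,\dots,t_d$ of $F$, and let $F_0$ be the algebraic
closure of $\C(t_1,\dots,t_d)$. As $K$ is $d$-closed, $F_0\subset\bar F\cap K=F$. Thus
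$F$ is a union of finite extensions of $F_0(t_0)$. The fixed field of $\ker\rho_F$ is the
splitting field of a polynomial over $F$. This polynomial is defined, with the same Galois
group, over one of these finite extensions, say $F_1$. Hence $\rho_F$ is the restriction
of a homomorphism $\rho_1\colon\Gamma_{F_1}\to G$.

The field $F_1$ is the function field of a curve over $F_0$, and $X_{\rho_1}$ is smooth,
projective and geometrically rationally connected. Since $G$ acts faithfully and $X$ is
irreducible, the points with trivial stabilizer form a dense $G$-stable open set
$U\subset X$. By Theorem \ref{ghs}, $U_{\rho_1}$ has an $F_1$-point. It is a $\rho$-point
of $X$ with trivial stabilizer. By Theorem \ref{twist}, $\rho$ depends on $d$ parameters,
and is therefore trivial.
\end{proof}

\begin{remark}
It follows that $\RD(G)\le\max(s,\ed(G)-1)$ whenever $G$ has an enveloping variety of
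dimension $s\ge1$, where $\ed(G)$ is the essential dimension. Indeed, every homomorphism
$\Gamma_K\to G$ depends on $\ed(G)$ parameters. The last step of the proof in \cite{RS}
is the case of Theorem \ref{main} in which $X=X_{n,k}$ and the curve is the line of the
constant term of the equation. It is proved there by counting equations, as in Tsen's
theorem. Theorem \ref{main} extends that step to all groups and all families.
\end{remark}

\begin{example}\label{fano}
Let $n\ge5$, $k\ge1$ and $k(k+1)/2<n$. Then $X_{n,k}$ is an enveloping variety of $S_n$
(compare \cite{EJM}).

Indeed, the Jacobian matrix $(jx_i^{j-1})$ has rank $k$ unless the coordinates take fewer
than $k$ distinct values. Suppose they do, and let $z_1,\dots,z_l$ be the nonzero values,
with multiplicities $\mu_1,\dots,\mu_l$. Then $1\le l<k$ and $\sum_a\mu_az_a^j=0$ for
$j=1,\dots,l$, which is impossible by Vandermonde's determinant. So $X_{n,k}$ is a smooth
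complete intersection of positive dimension $n-k-1$, and hence irreducible. Its
canonical bundle is $\mathcal O(k(k+1)/2-n)$. It is thus a Fano variety, and rationally
connected \cite[Theorem V.2.13]{Ko}. If the action were not faithful, $A_n$ would fix
every point. But $A_n$ has no nontrivial characters, so its only fixed point in
$\PP^{n-1}$ is $(1:\dots:1)$, which does not lie on $X_{n,k}$.
\end{example}

\section{Reduction of the general equation}

Our results on Problem I are contained in the following theorem.

\begin{theorem}\label{bounds}
The resolvent degree of the general equation satisfies
\begin{enumerate}
\item[(a)] $\RD(n)\le n-6$ for $n\ge16$;
\item[(b)] $\RD(n)\le n-7$ for $n\ge22$;
\item[(c)] $\RD(n)\le n-2-\lfloor\sqrt{n-1}\rfloor$ for $n\ge17$.
\end{enumerate}
\end{theorem}

\begin{remark}
Parts (a) and (b) are Problem I for $k=5$ and $k=6$. Since $7\cdot8/2=28$, they complete
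its solution for $n\le28$. Part (c) says that $\RD(n)\le n-r$ for $r\ge6$ and
$n\ge(r-2)^2+1$. It improves the bound $n-2-\lfloor\sqrt{n-2}\rfloor$ of \cite{RS}
exactly when $n-1$ is a square.
\end{remark}

First we prove three auxiliary theorems. Throughout, $K$ is a $d$-closed field which is
not algebraically closed, and $E/K$ is an extension of the least possible degree $n>1$.
Then $n>d$, all polynomials of degree less than $n$ split over $K$, and every element of
$E\setminus K$ generates $E$. We write $\Tr$ for the trace of $E/K$.

We say that \emph{$k$ terms can be removed} if there is a nonzero $y\in E$ with
\[
\Tr(y)=\Tr(y^2)=\dots=\Tr(y^k)=0 .
\]
For $k\ge1$ such an element is not in $K$. By Newton's identities its minimal polynomial
has the form
\begin{equation}\label{gap}
t^n+c_{k+1}t^{n-k-1}+\dots+c_n,\qquad c_n\ne0 .
\end{equation}
One term can always be removed.

\begin{theorem}\label{last}
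Suppose that $n\ge5$, that $k\ge1$ terms can be removed, and that
\[
(k+1)(k+2)/2<d+k+2 .
\]
Then $n>d+k+2$.
\end{theorem}

\begin{proof}
Dividing $y$ by an $n$th root of $c_n$, we may take $c_n=1$ in \eqref{gap}. The action
$\rho\colon\Gamma_K\to S_n$ on the roots is nontrivial and depends on $n-k-1$ parameters.
Hence $n-k-1\ge d+1$. Suppose that equality holds, so that $n=d+k+2$. By Example
\ref{fano}, $X_{n,k+1}$ is an enveloping variety of $S_n$ of dimension $n-k-2=d$. Then
$\rho$ is trivial by Theorem \ref{main}, a contradiction.
\end{proof}

The next theorem is classical in substance. Lines on the intersection of the quadric and
the cubic were used by Wiman \cite{Wi} and Segre \cite{Se}. Planes were used in
\cite{Ch54} and, with complete proofs, by Sutherland \cite{Su}; see also Heberle
\cite{He}. In those works the resulting equation is the final one. Here it serves as the
input to Theorem \ref{last}.

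\begin{theorem}\label{linear}
If $n\ge11$, four terms can be removed. If $n\ge21$, five terms can be removed.
\end{theorem}

\begin{proof}
The form $\Tr(y^2)$ is nondegenerate on the space of elements of trace zero, which has
dimension $n-1$. As every element of $K$ is a square, it is a sum of $n-1$ squares. So it
vanishes on a subspace $\Lambda$ of dimension $\lfloor(n-1)/2\rfloor$.

Let $U\subset\Lambda$ be a subspace with basis $a_1,\dots,a_u$ on which $\Tr(y^3)$
vanishes identically, and let $U'$ be a complement to $U$ in $\Lambda$. The cubic form
vanishes on $U+Kw$ as soon as $w\in U'$ satisfies
\[
\Tr(w^3)=0,\qquad \Tr(w^2a_i)=0,\qquad \Tr(wa_ia_j)=0\qquad(1\le i\le j\le u).
\]
These are $(u+1)(u+2)/2$ equations, and the product of their degrees is $3\cdot2^u$. By
Theorem \ref{forms} they have a nonzero solution when
\[
\dim\Lambda-u>(u+1)(u+2)/2\qquad\text{and}\qquad 3\cdot2^u<n .
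\]
For $u=0,1,2$ the first condition reads $\dim\Lambda\ge2,5,9$ respectively.

If $n\ge11$, we can take the steps $u=0,1$ and obtain a subspace of dimension $2$. On it
the quartic $\Tr(y^4)$ has a nontrivial zero. If $n\ge21$, we can also take the step
$u=2$ and obtain a subspace of dimension $3$. On it $\Tr(y^4)$ and $\Tr(y^5)$ have a
nontrivial common zero, by Theorem \ref{forms}, because $4\cdot5<n$.
\end{proof}

Reichstein and Scavia remove $m$ terms at level $m^2-m$, using a polynomial
transformation of degree $m$. We use instead a rational transformation with no constant
term and with one suitably placed finite pole. The number $\Tr(1)=n$ then drops out of
the equations. They become homogeneous in the remaining traces, and this saves a
parameter.

\begin{theorem}\label{pole}
If $2\le m<n$ and $m^2-m-1\le d$, then $m$ terms can be removed.
\end{theorem}

\begin{proof}
If the hypotheses hold for $m\ge3$, they hold for $m-1$. By induction, then, there is a
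nonzero $x\in E$ whose power sums $p_l=\Tr(x^l)$ vanish for $1\le l\le m-1$. If $p_m=0$
we are done, so let $p_m\ne0$. The minimal polynomial of $x$ is
\[
f(t)=t^n+c_mt^{n-m}+\dots+c_n,\qquad c_m=-p_m/m\ne0,\quad c_n\ne0 .
\]
The polynomial
\[
nf(t)-tf'(t)=mc_mt^{n-m}+\dots+nc_n
\]
has degree $n-m$, which is positive and less than $n$, and its constant term is nonzero.
So it has a root $z\in K$ with $z\neq0$. Since $f$ is irreducible, $f(z)\ne0$, and
\[
\Tr\frac{x}{x-z}=n+z\Tr\frac1{x-z}=n-\frac{zf'(z)}{f(z)}=0 .
\]
Replace $x$ by $x/z$. We still have $p_1=\dots=p_{m-1}=0$ and $p_m\ne0$, and now the
traces
\[
q_i=\Tr\Bigl(\Bigl(\frac{x}{x-1}\Bigr)^{i}\Bigr)
\]
satisfy $q_1=0$.

Consider the transformation
\[
T_b(t)=b_1t+b_2t^2+\dots+b_{m-1}t^{m-1}+b_m\frac{t}{t-1},\qquad b=(b_1,\dots,b_m).
\]
For every $b\in K^m$ we have $\Tr T_b(x)=0$. If $b\ne0$, then $(t-1)T_b(t)$ is a nonzero
polynomial of degree at most $m<n$, and therefore $T_b(x)\ne0$. It remains to find
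$b\ne0$ in $K^m$ such that
\begin{equation}\label{system}
\Tr\bigl(T_b(x)^j\bigr)=0\qquad(j=2,\dots,m).
\end{equation}

Let $R\subset\C(t)$ be the space of functions which vanish at $0$, have a pole of order
at most $m(m-1)$ at $\infty$ and at most $m$ at $1$, and have no other poles. It has
dimension $m^2$, with basis
\[
t^l\quad(1\le l\le m(m-1)),\qquad \Bigl(\frac t{t-1}\Bigr)^{i}\quad(1\le i\le m).
\]
For $1\le j\le m$, any product of $j$ of the functions $t,\dots,t^{m-1},t/(t-1)$ lies in
$R$. Consequently
\[
\Tr\bigl(T_b(x)^j\bigr)=\sum_{l=1}^{m(m-1)}A_{jl}(b)\,p_l+\sum_{i=1}^{m}B_{ji}(b)\,q_i ,
\]
where the $A_{jl}$ and $B_{ji}$ are forms of degree $j$ with coefficients in $\C$.

Of the $m^2$ traces on the right, the $m$ traces $p_1,\dots,p_{m-1},q_1$ are zero, and
$p_m$ is not. After division by $p_m$, the equations \eqref{system} have their
coefficients in the field
\[
F=\C\bigl(p_l/p_m\ \ (m<l\le m(m-1)),\quad q_i/p_m\ \ (2\le i\le m)\bigr).
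\]
It has $(m^2-2m)+(m-1)=m^2-m-1\le d$ generators, so $\bar F\subset K$. The system
\eqref{system} consists of $m-1$ forms in $m$ variables. It therefore has a nontrivial
solution over $\bar F$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounds}]
By Theorem \ref{criterion}, it suffices to bound from below the least degree $n$ of a
nontrivial extension of a $d$-closed field.

(a) Let $d\ge10$. Then $n\ge11$, and four terms can be removed by Theorem \ref{linear}.
Since $15<d+6$, Theorem \ref{last} gives $n>d+6$. Hence $\RD(d+6)\le d$ for all $d\ge10$.

(b) Let $d\ge15$. By what has just been shown $n>21$, and five terms can be removed by
Theorem \ref{linear}. Since $21<d+7$, Theorem \ref{last} gives $n>d+7$. Hence
$\RD(d+7)\le d$ for all $d\ge15$.

(c) Let $m\ge4$ and $d\ge m^2-m-1$. Then $n>d>m$, and $m$ terms can be removed by
Theorem \ref{pole}. As $m>3$, we have
\[
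(m+1)(m+2)/2<m^2+1\le d+m+2 .
\]
So Theorem \ref{last} gives $n>d+m+2$. Hence $\RD(N)\le N-m-2$ for all $N\ge m^2+1$. For
$N\ge17$ we may take $m=\lfloor\sqrt{N-1}\rfloor$.
\end{proof}

\section{Groups acting on threefolds, and inversion of the main theorem}

In dimension three the restriction on the number of parameters in Theorem \ref{main} can
be lifted. This solves Problem II for $s=3$.

\begin{theorem}\label{three}
If a finite group $G$ has an enveloping variety of dimension at most $3$, then
$\RD(G)\le3$. In particular this holds for every finite subgroup of the Cremona group of
$\PP^3$.
\end{theorem}

\begin{proof}
Suppose that $K$ is $3$-closed and admits a nontrivial homomorphism $\Gamma_K\to G$.
Passing to a simple quotient of the image, we obtain a surjection
$\rho\colon\Gamma_K\to H$ with $H$ simple. The group $H$ is not cyclic, because $K$ has no
nontrivial cyclic extension. By Theorem \ref{subquotient}, after multiplying by a
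projective space if necessary, $H$ has an enveloping variety of dimension $3$. Prokhorov
\cite{Pr}, building on \cite{DI}, proved that a nonabelian simple group with this
property is one of
\[
A_5,\quad \PSL_2(7),\quad A_6,\quad \PSL_2(11),\quad \PSp_4(3),\quad A_7,\quad \SL_2(8).
\]
These groups have irreducible representations $V$ of degrees $3,3,5,5,5,6,7$ respectively
\cite{At}. We show that $\rho$ depends on $4$ parameters. Theorem \ref{main} then gives a
contradiction, and Theorem \ref{criterion} finishes the proof.

The group $H$ is simple and fixes no point of $\PP(V)(\bar K)$. By Theorem \ref{twist},
every $\rho$-point of $\PP(V)$ therefore has trivial stabilizer. By the same theorem, it
is enough to find a $\rho$-point on an $H$-stable closed subset of $\PP(V)$ of dimension
at most $4$.

For the first five groups we take $\PP(V)$ itself and any nonzero vector of $V_\rho$. For
$A_7$ we take the invariant quadric in $\PP^5$. The corresponding form on $V_\rho$ is
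isotropic, since every element of $K$ is a square.

For $\SL_2(8)$ we choose $V$ with the following character $\chi$.
\[
\begin{array}{l|ccccc}
\text{order of }g & 1 & 2 & 3 & 7 & 9\\ \hline
\text{number of elements} & 1 & 63 & 56 & 216 & 3\cdot56\\
\chi(g) & 7 & -1 & 1 & 0 & a_1,\ a_2,\ a_3
\end{array}
\]
Here the numbers $a_i=-2\cos(2^{i}\pi/9)$ are the roots of $t^3-3t-1$. The character is
real and of odd degree, so there is a nondegenerate invariant quadratic form $q$, unique
up to a scalar. The character of the fourth symmetric power is
\[
\tfrac1{24}\bigl(\chi(g)^4+6\chi(g)^2\chi(g^2)+3\chi(g^2)^2
+8\chi(g)\chi(g^3)+6\chi(g^4)\bigr).
\]
Its values on elements of orders $1,2,3,7$ are $210,10,3,0$. If $g$ has order $9$, then
$\chi(g^2)=2-\chi(g)^2$ and $\chi(g^3)=1$, and squaring permutes the three classes. From
$\sum a_i=0$, $\sum a_i^2=6$ and $\sum a_i^4=18$, the sum of the values on these three
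classes is $(18-36+18+0+0)/24=0$. The space of invariant quartics thus has dimension
\[
(210+63\cdot10+56\cdot3)/504=2 .
\]

Let $h$ be an invariant quartic not proportional to $q^2$. It is not divisible by $q$, for
the quotient would be an invariant quadratic form. As $q$ is irreducible, the set $q=h=0$
in $\PP^6$ has dimension $4$. The form $q$ vanishes on a subspace of $V_\rho$ of
dimension $2$, and on this subspace $h$ has a nontrivial zero, because quartics split
over $K$. This is the required $\rho$-point.
\end{proof}

For six of the seven simple groups the bound $3$ is classical (see \cite{FW}, \cite{Re};
for $\PSL_2(11)$ it comes from Klein's cubic threefold). For $\SL_2(8)$ the best earlier
bound known to us is $4$, which follows from the inclusion $\SL_2(8)\subset S_9$.

\begin{remark}
The assertion of Problem II cannot be inverted. Klein's theory of the plane quartic gives
$\RD(\PSL_2(7))=1$ (see \cite{FW}), although this group does not act faithfully on
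$\PP^1$. So the dimension of enveloping varieties gives no lower bound for the resolvent
degree, and we do not claim that the thresholds $16$ and $22$ are best possible.
\end{remark}

By Theorem \ref{last}, Problem I for a given pair $(n,k)$ would be solved if, in every
degree up to $n$, enough terms could be removed at level $n-k-1$; in degree $n$ itself
$k-1$ terms suffice. The first case left open is $n=29$, $k=7$. There six terms would have
to be removed at level $21$, while Theorem \ref{pole} requires level $29$.

\end{document}
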